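\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\title[Uniform limits of high-order solitons]{Uniform limits of high-order solitons in the Hirota and inhomogeneous variable coefficient Hirota equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Schwartz waveforms that high-order solitons of the Hirota equation can reproduce on the whole line are completely determined. First, by sampling the jump of the Riemann--Hilbert problem at random, every Schwartz solution is approximated uniformly by $N$-solitons. Next, the poles of an $N$-soliton are transported and merged into one prescribed high-order pole, with an error that depends on their heights but not on their number. It follows that a Schwartz solution is a limit of single-pole high-order solitons, uniformly on the line and over any bounded propagation distance, if and only if it has no eigenvalue or is itself a high-order soliton. In particular, every pure radiation field in the Schwartz class is such a limit. In addition, accuracy $\varepsilon$ is shown to require order at least $e^{c/\varepsilon}$. The results carry over to the inhomogeneous variable coefficient Hirota equation, where the approximation is uniform on the entire plane for periodic coefficients with zero mean dispersion.
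\end{abstract}

\maketitle

\section{Introduction}

The focusing nonlinear Schr\"odinger (NLS) equation is the basic model for envelope pulses in optical fibers and on deep water. For very short pulses, third-order dispersion and a correction to the cubic term must be kept. An integrable model with both effects is the Hirota equation \cite{Hi}
\begin{equation}\label{hirota}
iu_Z+\alpha(u_{TT}+2|u|^2u)+i\beta(u_{TTT}+6|u|^2u_T)=0,\qquad \alpha,\beta\in\R .
\end{equation}
It contains the NLS equation ($\beta=0$) and the complex modified Korteweg--de Vries equation ($\alpha=0$). A fiber whose properties change along its length leads to the inhomogeneous variable coefficient Hirota (IVC-Hirota) equation
\begin{equation}\label{ivc}
iq_z+\alpha_1q_{tt}-\frac{i\alpha_1}{3\delta}q_{ttt}+\delta\alpha_4|q|^2q-i\alpha_4|q|^2q_t-i\alpha_6q=0,\qquad
\alpha_6=\frac12\Big(\log\frac{\alpha_1}{\alpha_4}\Big)_z ,
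\end{equation}
where $\alpha_1,\alpha_4$ depend on $z$ and $\delta$ is constant.

A high-order soliton is a reflectionless solution whose scattering data consist of one conjugate pair of poles of some order $n$. Such solutions go back to Zakharov and Shabat \cite{ZS}, and their soliton matrices were developed in \cite{SY}. For fixed $n$, their long-time behavior was found by Schiebold \cite{Sch} for the NLS equation, and by Cen and Fring \cite{CF} and Zhang and Ling \cite{ZL} for \eqref{hirota}. Stability was treated by Koch and Tataru \cite{KT}. For distinguished sequences with $n\to\infty$, near-field and far-field limits were obtained in \cite{BB,BBW}; see also \cite{BLM,RW}. Zhou and Chen \cite{ZC} constructed the $N$-solitons and high-order solitons of \eqref{ivc}. Among those of second order they found several new waveforms, including heart-shaped and O-shaped periodic waves.

This raises the question of which waveforms the whole family can produce. Limits of solitons with simple poles have been studied for the Korteweg--de Vries equation \cite{Ma,GKZ} and the Benjamin--Ono equation \cite{GG}, and the limits found there are again reflectionless. The same is true of $L^1$ limits for \eqref{hirota}. We know of no earlier result that describes the closure of the single-pole family, or that approximates radiation by solitons uniformly on the line.

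In this paper the question is answered for the supremum norm on $\R\times[-Z_0,Z_0]$, with $Z_0$ arbitrary. Let $u$ be a Schwartz solution of \eqref{hirota}. Let $H(u)$ be the largest imaginary part of its eigenvalues, with $H(u)=0$ if there are none, and let $\mathcal H(\mu)$ be the set of high-order solitons with pole $\mu$. We show that $u$ is a uniform limit of $N$-solitons (Theorem \ref{t1}), and that
\[
\operatorname{dist}\big(u,\mathcal H(\mu)\big)\le 2\max\{H(u),\im\mu\}\qquad\text{for every }\mu\in\C_+
\]
(Theorem \ref{t2}). From this we deduce that \emph{$u$ is a uniform limit of high-order solitons if and only if it has no eigenvalue or is itself a high-order soliton} (Theorem \ref{t3}). Thus a dispersing pulse which contains no soliton is such a limit, while a two-soliton with distinct poles is not. If $u$ is not reflectionless, the error at order $n$ is at least $c/\log 2n$ (Theorem \ref{t4}). No generic spectral assumption is made on $u$.

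The main difficulty is uniformity in $T$. A soliton solution that imitates $u$ on a window has further structure outside the window, and all of it must be kept small. Our guide is the theorem of Herrero \cite{He} that a normal operator with connected spectrum containing zero is a norm limit of nilpotents, where a logarithmic rate also occurs \cite{Ha}. That theorem cannot be applied here, since only the potential may be perturbed. Instead we move the poles in small steps, as in Runge's theorem. Each step is paid for by a distant soliton train of controlled amplitude.

The arrangement is as follows. Section 2 recalls the Riemann--Hilbert (RH) problem and the dressing procedure. Section 3 treats approximation by $N$-solitons. Section 4 gives estimates for soliton matrices which are uniform in the order of the zero. Section 5 proves the results on high-order solitons for both equations, and Section 6 concludes.

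\section{Inverse scattering and dressing for the Hirota equation}

Equation \eqref{hirota} is the compatibility condition of
\begin{equation}\label{lax}
\psi_T=(-i\zeta\Lambda+Q)\psi,\qquad \psi_Z=(-i\omega(\zeta)\Lambda+V_1)\psi,\qquad
Q=\begin{pmatrix}0&u\\-u^*&0\end{pmatrix},
\end{equation}
where $\Lambda=\diag(1,-1)$ and $\omega=4\beta\zeta^3+2\alpha\zeta^2$. The matrix $V_1$, written out in \cite{ZC}, is a polynomial in $\zeta$ and in $u,u_T,u_{TT}$ and their conjugates, and it vanishes for $u=0$. Put $\theta(\zeta)=\zeta T+\omega(\zeta)Z$. Vectors are columns, and $e_1,e_2$ is the standard basis.

A \emph{solution} always means a smooth function of $Z$ with values in the Schwartz class. We fix $Z_0>0$ and write
\[
\Omega=\R\times[-Z_0,Z_0],\qquad \|u\|_\Omega=\sup_\Omega|u|.
\]
All estimates are uniform for $|Z|\le Z_0$, and the supremum over these $Z$ is left implicit.

\subsection{Scattering data and the Riemann--Hilbert problem}

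We use the following standard facts \cite{BC,FT,Zh}. For $\im\zeta\ge0$ the Jost solutions are fixed by $\psi_-\sim e^{-i\zeta T}e_1$ as $T\to-\infty$ and $\psi_+\sim e^{i\zeta T}e_2$ as $T\to+\infty$. The function $a=\det(\psi_-,\psi_+)$ is independent of $Z$, holomorphic in $\C_+$ and continuous up to $\R$. It tends to $1$ at infinity, and $|a|\le1$ on $\R$. It depends continuously on $u\in L^1$, uniformly in $\zeta$. Its zeros in $\C_+$ are the \emph{eigenvalues}. A solution is \emph{reflectionless} if $|a|=1$ on $\R$, and \emph{generic} if $a$ has no real zero and no multiple zero.

For a generic solution, the matrix $M=(e^{i\zeta T}\psi_-/a,\ e^{-i\zeta T}\psi_+)$, extended by $M(\zeta^*)^\dagger=M(\zeta)^{-1}$, tends to $I$ at infinity and satisfies
\begin{equation}\label{rh}
M_+=M_-W_r^\dagger W_r\ \text{ on }\R,\qquad
W_r=\begin{pmatrix}1&0\\re^{2i\theta}&1\end{pmatrix},\qquad
\operatorname*{Res}_{\zeta=\nu_j}Me_1=C_je^{2i\theta(\nu_j)}M(\nu_j)e_2 .
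\end{equation}
Here $r$ is a Schwartz function, the $\nu_j$ are the finitely many eigenvalues, and $C_j\neq0$. Moreover $Me^{-i\theta\Lambda}$ solves \eqref{lax}, and $u=2i\lim_{\zeta\to\infty}\zeta M_{12}$. Conversely, any such data $(r,\nu_j,C_j)$ determine a unique $M$ and belong to a unique generic solution.

All exponentials in the Volterra equations for $\psi_\pm$ have modulus at most one. Cutting the integrals off at a large fixed distance therefore gives, as $\zeta\to\lambda\in\R$ with $\im\zeta\ge0$ and simultaneously $T\to+\infty$ or $T\to-\infty$,
\begin{equation}\label{far}
M=\begin{pmatrix}1&0\\r(\lambda)e^{2i\theta(\zeta)}&1\end{pmatrix}+o(1)
\quad\text{or}\quad
M=\begin{pmatrix}1/a(\lambda)&\tilde r(\lambda)e^{-2i\theta(\zeta)}\\0&a(\lambda)\end{pmatrix}+o(1),
\end{equation}
respectively, with a continuous function $\tilde r$.

The ratio $\varphi_-=\psi_{-,2}/\psi_{-,1}$ vanishes at $T=-\infty$ and obeys
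\begin{equation}\label{ric}
\partial_T\varphi_-=2i\zeta\varphi_--u^*-u\varphi_-^2,\qquad
\partial_T|\varphi_-|\le-2\im\zeta\,|\varphi_-|+|u|(1+|\varphi_-|^2).
\end{equation}
Hence $|\varphi_-|\le\frac12$ on any left half-line on which $|u|\le\frac12\im\zeta$. The same holds for $\varphi_+=\psi_{+,1}/\psi_{+,2}$ on right half-lines.

The density of generic data is due to Beals and Coifman \cite{BC}. We need it in the following form.

\begin{proposition}\label{generic}
For every solution $u$ and $\varepsilon>0$ there is a generic solution $v$ with $\|u-v\|_\Omega<\varepsilon$ and $H(v)<H(u)+\varepsilon$.
\end{proposition}

\begin{proof}
Let $u_0\in C_c^\infty$. To the right of its support $\psi_-=(ae^{-i\zeta T},\tilde ae^{i\zeta T})$, where $a,\tilde a$ are entire without common zeros. The function $a$ has finitely many zeros in $\overline{\C_+}$. Choose $u_1\in C_c^\infty$, supported to the right of $u_0$, with $\int u_1e^{2i\zeta T}dT\neq0$ at these zeros. For $s\in\C$ the potential $u_0+su_1$ has
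\[
a_s=a+s\tilde a\int u_1e^{2i\zeta T}dT+O(|s|^2).
\]
Near each zero, the set $a_s(\zeta)=0$ is therefore a smooth graph $s=s(\zeta)$. The critical values of these maps and their values at real $\zeta$ form a null set, by Sard's theorem. For every other small $s$ the potential is generic.

So $u(\cdot,0)$ is a limit of generic data in $H^2\cap L^1$. The conservation laws bound the corresponding solutions in $H^2$. The $L^2$ energy estimate for a difference of solutions, followed by interpolation, gives uniform convergence on $\Omega$. The claim about $H$ follows from the uniform convergence of $a$.
\end{proof}

\subsection{Dressing matrices}

Write $b_\nu=(\zeta-\nu)/(\zeta-\nu^*)$ and $B=b_{\nu_1}\cdots b_{\nu_N}$, where the $\nu_j\in\C_+$ may repeat. Let $p$ be a vector function, holomorphic and nonzero near the zeros of $B$. Starting from $p_0=p$, let $P_j$ be the orthogonal projection onto $p_{j-1}(\nu_j)$, and set
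\[
\chi_j=I+(b_{\nu_j}-1)P_j,\qquad p_j=\chi_jp_{j-1}/b_{\nu_j}.
\]
Each $p_j$ is again holomorphic and nonzero. Define
\[
\Gamma[B,p]=\chi_N\cdots\chi_1,\qquad
\Delta[B,p]=2i\lim_{\zeta\to\infty}\zeta\,\Gamma[B,p]_{12}=4\sum_j\im\nu_j\,(P_j)_{12}.
\]
This is the classical dressing construction \cite{SY,TU}. If $p$ is proportional to a solution of \eqref{lax} for $u$, then $u+\Delta[B,p]$ solves \eqref{hirota}, and $\Gamma[B,p]$ intertwines the two Lax pairs.

\begin{lemma}\label{dress}
\emph{(i)} $\Gamma=\Gamma[B,p]$ is the only rational matrix, holomorphic in $\C_+$ and unitary on $\R$, such that $\Gamma(\infty)=I$, $\det\Gamma=B$ and $\Gamma p/B$ is holomorphic. It satisfies $\|\Gamma\|\le1$ in $\C_+$.

\emph{(ii)} If $B=B_1B_2$ and $\tilde p=\Gamma[B_1,p]p/B_1$, then $\Delta[B,p]=\Delta[B_1,p]+\Delta[B_2,\tilde p]$.

\emph{(iii)} For fixed degree, $\Gamma$ and $\Delta$ are continuous under convergence of the zeros of $B$ in $\C_+$, coalescence included, and uniform convergence of $p$ near them.
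\end{lemma}

\begin{proof}
The properties in (i) follow from the construction. Suppose $\tilde\Gamma$ also has them. Near a zero of $B$ choose a holomorphic $p'$ with $\det(p,p')=1$. Then $\Gamma(p/B,p')$ and $\tilde\Gamma(p/B,p')$ are holomorphic with determinant one. So $\tilde\Gamma\Gamma^{-1}$ is holomorphic and invertible in $\C_+$, and unitary on $\R$. By reflection it is entire, hence equal to $I$. Uniqueness gives $\Gamma[B,p]=\Gamma[B_2,\tilde p]\Gamma[B_1,p]$, and thus (ii). Part (iii) follows by induction on $j$, using the maximum principle for $p_j$.
\end{proof}

By (i), $p$ may be multiplied by any nonvanishing holomorphic scalar, and at a simple zero only its direction matters. Note that $\Gamma[B,e_1]=\diag(B,1)$ and $\Gamma[B,e_2]=\diag(1,B)$, with $\Delta=0$ in both cases.

The \emph{soliton solutions} are
\[
u[B,c]=\Delta\big[B,(1,c\,e^{2i\theta})\big],
\]
where $c(\zeta)$ is holomorphic and nonzero near the zeros of $B$. These zeros are called the poles of the solution. If they are simple we have an $N$-soliton. The high-order solitons are the elements of
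\[
\mathcal H(\mu)=\{u[b_\mu^n,c]:\ n\ge1,\ c(\mu)\neq0\},\qquad \mu\in\C_+ .
\]
These are the two families constructed in \cite{ZC}.

As $T\to\pm\infty$, the direction of $(1,ce^{2i\theta})$ tends exponentially to $e_1$ or $e_2$. Consequently the Jost solutions of $u[B,c]$ are $e^{-i\zeta T}\Gamma e_1$ and $e^{i\zeta T}\Gamma e_2$, and $a=B$. It also follows that these vector functions, suitably normalized, form a relatively compact family as $(T,Z)$ ranges over $\Omega$. The continuity in Lemma \ref{dress}(iii) is therefore uniform on $\Omega$ for them.

\section{$N$-soliton approximation for the Hirota equation}

In this section the reflection coefficient is removed in small portions, and each portion is replaced by many small solitons. It is essential that the constants do not depend on the solitons already present.

Let $u$ be generic with reflection coefficient $r\not\equiv0$. Let $u'$ have the same discrete data and reflection coefficient $r'=sr$, where $0\le s<1$, and let $M'$ be its RH solution. Put $f=r-r'$. Where $f\neq0$, put $k=-r'-f/|f|$, so that $|k|=1+|r'|$. Let $P(\lambda)$ be the orthogonal projection onto $M'_+(\lambda)(1,k(\lambda)e^{2i\theta(\lambda)})$.

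\begin{lemma}\label{first}
If $\|f\|_\infty\le\frac14$, then, with an absolute constant in the error term,
\[
u-u'=\frac2\pi\int_\R|f(\lambda)|\,P(\lambda)_{12}\,d\lambda+O(\|f\|_2^2).
\]
\end{lemma}

\begin{proof}
The matrix $\Xi=M'_+W_{r'}^{-1}=M'_-W_{r'}^\dagger$ is unitary, because $(M'_+)^\dagger M'_-=I$. The quotient $E=M(M')^{-1}$ has no poles, and
\[
E_+=E_-G,\qquad G=\Xi\,W_f^\dagger W_f\,\Xi^{-1},\qquad \|G-I\|\le|f|+|f|^2 .
\]
The Cauchy projections have norm one on $L^2$, so the Neumann series gives $\|E_--I\|_2\le C\|f\|_2$. Hence
\[
u-u'=-\frac1\pi\int\big(E_-(G-I)\big)_{12}d\lambda=-\frac1\pi\int G_{12}\,d\lambda+O(\|f\|_2^2).
\]
Finally $W_f^\dagger W_f=I+|f|(I-2P_0)+O(|f|^2)$, where $P_0$ projects onto $(1,-fe^{2i\theta}/|f|)$, and $\Xi P_0\Xi^{-1}=P$.
\end{proof}

The integral has the form of a continuous sum of dressing increments. We discretize it by random sampling, in the manner of Maurey's empirical method. Laws of large numbers for other random soliton ensembles appear in \cite{GGMN}.

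\begin{lemma}\label{sample}
Let $0<\tau<1$, $\|f\|_\infty\le\tau/10$ and $h>0$. There is a generic solution $\tilde u$ whose reflection coefficient has modulus $|r'|$, such that $H(\tilde u)\le\max\{H(u),h\}$ and
\[
\|u-\tilde u\|_\Omega\le C\big(\tau\|f\|_1+\tau^{-1}\|f\|_2^2\big)
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Choose a compact interval $J$ with $\int_{\R\setminus J}|f|\le\tau\|f\|_1$, and divide it into cells of small length $\ell$. For $\lambda\in J$ with $f(\lambda)\neq0$, put
\[
\eta(\lambda)=\frac{\ell|f(\lambda)|}{2\pi},\qquad \nu(\lambda)=\lambda+i\eta(\lambda),
\]
and let $P^\ell(\lambda)$ be the orthogonal projection onto $M'(\nu)(1,k(\lambda)e^{2i\theta(\nu)})$.

Pick one point $\lambda_j$ in each cell, uniformly and independently. Discard it if $f(\lambda_j)=0$ or if it lies within $d=\tau\ell$ of the right end of its cell. The remaining points are $d$-separated, and $\eta_j=\eta(\lambda_j)\le d/60$. Let $B$ have simple zeros at the points $\nu_j=\nu(\lambda_j)$, and let $\Gamma$ be the dressing matrix built from unit vectors $v_j$ in the ranges of the $P^\ell(\lambda_j)$.

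For small $\ell$, the matrix $\Gamma M'\diag(1/B,1)$ solves \eqref{rh} with reflection coefficient $r'/B$. It has the old poles, and new ones at the $\nu_j$ with constants $-k(\lambda_j)/B'(\nu_j)\neq0$. So it defines a generic solution $\tilde u$ with the required spectral properties. We estimate $\tilde u-u'$ in three steps.

\emph{Step 1: the new solitons interact weakly.} The usual formula for simple zeros reads
\[
\tilde u-u'=2i\sum_{j,l}\big(v_j(\mathcal G^{-1})_{jl}v_l^\dagger\big)_{12},\qquad
\mathcal G_{jl}=\frac{v_j^\dagger v_l}{\nu_j^*-\nu_l}.
\]
Write $\mathcal G=D^{-1}+K$, with $D=\diag(-2i\eta_j)$ and $K$ off-diagonal. By the Hilbert inequality of Montgomery and Vaughan \cite{MV}, the matrix with off-diagonal entries $(\lambda_j-\lambda_l)^{-1}$ and zero diagonal has norm at most $\pi/d$. Applying this to each component of the $v_j$ shows that the factors $v_j^\dagger v_l$ do not increase the bound. Replacing $\lambda_j-\lambda_l$ by $\nu_j^*-\nu_l$ changes an entry by at most $(\eta_j+\eta_l)(\lambda_j-\lambda_l)^{-2}$. Summing along rows, we get $\|K\|\le4/d$ and $\|DK\|\le\frac12$.

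Now $\mathcal G^{-1}=D-DK(I+DK)^{-1}D$, and $\sum\eta_j^2\le\ell\|f\|_2^2$ for small $\ell$. Therefore
\begin{equation}\label{step1}
\tilde u-u'=\Sigma+O(\tau^{-1}\|f\|_2^2),\qquad \Sigma=\sum_j4\eta_jP^\ell(\lambda_j)_{12}.
\end{equation}

\emph{Step 2: the mean of $\Sigma$.} For small $\ell$,
\[
\mathbb E\Sigma=\frac2\pi\int_J|f|P^\ell_{12}\,d\lambda+O(\tau\|f\|_1).
\]
We claim that $\int_J|f|(P^\ell-P)_{12}\,d\lambda\to0$ uniformly on $\Omega$ as $\ell\to0$. Consider sequences $\ell_n\to0$ and $(T_n,Z_n)\in\Omega$. If $T_n$ is bounded, dominated convergence applies.

Otherwise we may assume that $T_n\to\pm\infty$, that $Z_n$ converges, and that $\ell_n|T_n|$ converges in $[0,\infty]$. By \eqref{far} for $u'$, the range of $P^\ell(\lambda)$ is spanned by
\begin{equation}\label{dir}
\big(1,(r'+k)e^{2i\theta(\nu)}\big)+o(1)\qquad\text{or}\qquad
\big((a^{-1}+\tilde rk)e^{-2i\theta(\nu)},\,ak\big)+o(1).
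\end{equation}
Here $a,\tilde r$ belong to $u'$, and $|ak|$ is bounded below. Thus for each $\lambda$ we have $P^\ell(\lambda)_{12}=e^{-2i\lambda T_n}g(\lambda)+o(1)$, with a bounded measurable $g$ independent of $n$. The same is true of $P(\lambda)_{12}$, with another $g$. Both integrals tend to zero by the Riemann--Lebesgue lemma, which proves the claim.

\emph{Step 3: the fluctuation of $\Sigma$.} Let $|T|\ge\ell^{-3}$. The terms with $\eta_j<\ell^2$ add up to $O(\ell)$. For the others $\eta_j|T|\ge1/\ell$, so $P^\ell(\lambda_j)_{12}\to0$ uniformly by \eqref{dir}. As $\sum\eta_j$ is bounded, both $\Sigma$ and $\mathbb E\Sigma$ are uniformly $o(1)$ in this range.

For $|T|\le\ell^{-3}$, note that $\Sigma$ is Lipschitz in $(T,Z)$ with a constant independent of $\ell$ and of the sample, by \eqref{lax}. It is a sum of $O(1/\ell)$ independent terms of size $O(\ell)$. For fixed $\varepsilon>0$, Hoeffding's inequality gives
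\[
\mathbb P(|\Sigma-\mathbb E\Sigma|>\varepsilon)\le4e^{-c\varepsilon^2/\ell}
\]
at each point. A union bound over a net of $O(\ell^{-3})$ points shows that, for small $\ell$, some sample has $\|\Sigma-\mathbb E\Sigma\|_\Omega\le2\varepsilon$.

Take $\varepsilon=\tau\|f\|_1$ and combine this with \eqref{step1}, Step 2 and Lemma \ref{first}.
\end{proof}

\begin{theorem}\label{t1}
For every solution $u$ and $\varepsilon>0$ there is an $N$-soliton $v$ with $\|u-v\|_\Omega<\varepsilon$ and $H(v)<H(u)+\varepsilon$.
\end{theorem}

\begin{proof}
By Proposition \ref{generic} we may assume that $u$ is generic. If $r\not\equiv0$, take $n$ large and $\tau=n^{-1/2}$. Apply Lemma \ref{sample} $n$ times, with $h=\varepsilon/2$ and $s=1-1/j$ for $j=n,n-1,\dots,1$, each time to the solution just obtained. At every stage $|f|=|r|/n$. The total error is therefore at most $Cn^{-1/2}(\|r\|_1+\|r\|_2^2)$, and the last solution has zero reflection coefficient.

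For a generic solution with zero reflection coefficient, $M$ is rational. If $B$ has the eigenvalues as zeros, then $M\diag(B,1)$ has the properties in Lemma \ref{dress}(i) for $p=(1,ce^{2i\theta})$ and $c(\nu_j)=-B'(\nu_j)C_j$. So the solution is an $N$-soliton. If it is zero, we replace it by a one-soliton of small amplitude.
\end{proof}

\section{Estimates of soliton matrices with high-order zeros}

We now consider one zero $\mu=\xi+i\eta$ of large order, and write $b=b_\mu$. The first lemma identifies regions in which the solution is small.

\begin{lemma}\label{quiet}
Let $\mathcal D=\{|b|\le\sigma\}$ with $0<\sigma<1$. Let $g$ be holomorphic near $\mathcal D$, with $|g|\le\varepsilon\sigma^m$ on $\partial\mathcal D$. Then $\Gamma=\Gamma[b^m,(1,g)]$ satisfies
\[
b^{-m}\Gamma e_1=e_1+O(\varepsilon)\ \text{ outside }\mathcal D,\qquad
b^{-m}\Gamma(e_1+ge_2)=e_1+O(\varepsilon)\ \text{ inside }\mathcal D,
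\]
as well as $\Gamma e_2=e_2+O(\varepsilon)$ in $\C_+$ and $\Delta[b^m,(1,g)]=O(\varepsilon)$. The constants depend only on $\mathcal D$ and, in the displayed formulas, on the distance from $\partial\mathcal D$. The same holds with the two components interchanged.
\end{lemma}

\begin{proof}
The vector $b^{-m}\Gamma e_1$ is rational, has its only pole at $\mu$, and equals $e_1$ at infinity. The vector $b^{-m}\Gamma(e_1+ge_2)$ is holomorphic in $\mathcal D$. By Cauchy's formula,
\[
e_1+\frac1{2\pi i}\oint_{\partial\mathcal D}\frac{g(s)\Gamma(s)e_2}{b(s)^m(s-\zeta)}\,ds
\]
equals the first outside $\mathcal D$ and the second inside. Since $\|\Gamma\|\le1$, the integral is $O(\varepsilon/(1+|\zeta|))$. Unitarity on $\R$ gives $\Gamma_{22}(\zeta)=(b^{-m}\Gamma_{11})(\zeta^*)^*$ and $\Gamma_{12}(\zeta)=-(b^{-m}\Gamma_{21})(\zeta^*)^*$, which yields the other two claims.
\end{proof}

For a high-order soliton $v$ of order $n$ with dressing matrix $\Gamma$, put
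\[
S=\Gamma\Lambda\Gamma^{-1}=(\psi_-,\psi_+)\Lambda(\psi_-,\psi_+)^{-1}.
\]
Then $S(\zeta^*)=S(\zeta)^\dagger$, $\|S\|=1$ on $\R$, and $S=\Lambda+iQ/\zeta+O(\zeta^{-2})$ at infinity.

\begin{lemma}\label{strip}
\emph{(i)} Let $h>0$ and $K\ge1$. Let $J\subset\R$ be a closed interval or half-line at distance at least $2h$ from $\xi$, with $\|S\|\le K$ on $J+ih$. Then $\|S(\zeta)\|\le eK$ whenever $|\im\zeta|\le h$ and $\re\zeta\in J$ is at distance at least $h\log4n$ from the endpoints of $J$.

\emph{(ii)} If $A=\sup_T|v(T,Z)|$, then $\|S(\zeta)\|\le9$ for $|\zeta-\xi|\ge2A(3+\log4n)$.
\end{lemma}

\begin{proof}
(i) On $J\times[0,h]$ we have $\|S\|\le|b|^{-n}\le(1+2\im\zeta/|\zeta-\mu|)^n\le2^n$. On the boundary of this region, the subharmonic function $\log\|S\|$ is thus bounded by the harmonic function
\[
\log K+2n\cos(\im\zeta/h)\sum_{\lambda_0\in\partial J}e^{-|\re\zeta-\lambda_0|/h}.
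\]
The maximum principle and the symmetry of $S$ give the claim.

(ii) For $\im\zeta\ge2A$ we have $|\varphi_\pm|\le\frac12$ by \eqref{ric}, and hence $\|S\|\le3$. Apply (i) with $h=2A$ to the half-lines $\pm(\lambda-\xi)\ge2h$.
\end{proof}

The next lemma concerns a linear system with a large parameter near a regular singular point.

\begin{lemma}\label{frob}
For every $K\ge1$ there is $s_1\in(0,1)$ with the following property. Let $\mathcal N_m$ be $2\times2$ matrices, holomorphic on $|s|\le1$ and converging uniformly to $\mathcal N$, where $\|\mathcal N\|\le K$. Suppose $\mathcal N_m(0)$ has eigenvalues $0$ and $1$. Let $\psi_m$ be holomorphic on $|s|\le1$, with
\[
s\psi_m'=m\mathcal N_m\psi_m,\qquad \psi_m(0)\neq0,\qquad \sup|\psi_m|\le e^{Km}|\psi_m(0)|.
\]
Then near each point of $0<|s|<s_1$ the eigenvalues of $\mathcal N$ are distinct, and the $\psi_m$, divided by suitable holomorphic scalars, converge uniformly to a nonzero eigenvector of $\mathcal N$.
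\end{lemma}

\begin{proof}
There is $s_0=s_0(K)<1$ such that, for large $m$ and $|s|\le s_0$, the eigenvalues of $\mathcal N_m$ satisfy $|n_0|\le|s|/(10s_0)$ and $|n_1-1|\le1/10$. The spectral projections $\Pi_0,\Pi_1$ are holomorphic there, and they and their derivatives are bounded independently of $m$.

Put $F_j=|\Pi_j\psi_m|$ and $F=F_0+F_1$. Along a ray, with $\tau=\log|s|$,
\[
\big|\partial_\tau F_j-m\re n_j\,F_j\big|\le C|s|F .
\]
Hence $\partial_\tau F\ge-(m/(10s_0)+2C)|s|F$, and so $F\ge ce^{-m/10}|\psi_m(0)|$ on $|s|\le s_0$.

Let $s_1=s_0e^{-2K-2}$ and fix $\varepsilon>0$. In the cone $F_1\ge\varepsilon F_0$ we have $\partial_\tau\log F_1\ge0.9m-C_\varepsilon$. On its boundary, $\partial_\tau\log F_0\le0.1m+C_\varepsilon$. For large $m$ the cone is therefore preserved as $|s|$ increases to $s_0$. If $\psi_m$ lay in the cone at a point with $0<|s|\le s_1$, then at the point of modulus $s_0$ on the same ray
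\[
|\psi_m|\ge c_\varepsilon(s_0/s_1)^{m/2}e^{-m/10}|\psi_m(0)|=c_\varepsilon e^{(K+0.9)m}|\psi_m(0)|.
\]
This is impossible for large $m$. So $F_1/F_0\to0$ uniformly on $0<|s|\le s_1$. It remains to divide $\psi_m$ by a component in which the limiting eigenvector does not vanish.
\end{proof}

We can now bound the soliton train that will absorb other poles. The point of the next lemma is that neither $d_*$ nor the amplitude bound depends on the degree of $B_m$. The proof uses a differential equation in $\zeta$, a device from isomonodromy theory which appears for related solutions in \cite{BB,BLM}.

\begin{lemma}\label{train}
Let $0<X_1<X_2$ and $\kappa=6\eta X_1+1$. There is $d_*>0$, depending only on $\eta$ and $X_2$ and locally bounded below, with the following property. Let $B_m$ be Blaschke products of a fixed degree whose zeros converge to points of $0<|\zeta-\mu|<d_*$. Then $w_m=u[b^m,e^{\kappa m}/B_m]$ satisfies
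\[
\limsup_{m\to\infty}\ \sup_{T\le X_2m}|w_m|\le2\eta+2/X_1 .
\]
\end{lemma}

\begin{proof}
Put $g=e^{\kappa m+2i\theta}$, $\Gamma=\Gamma[b^m,(1,g)]$ and $w=u[b^m,e^{\kappa m}]$. Apply Lemma \ref{dress}(ii), in both orders, to the vector equal to $(1,g)$ near $\mu$ and to $e_1$ near the zeros of $B_m$. This gives
\begin{equation}\label{wm}
w_m=w+\Delta[B_m,\Gamma e_1].
\end{equation}
On $|b|=\frac12$ we have $\eta/3\le\im\zeta\le3\eta$. For $T\le X_1m$ it follows that $|B_m/g|\le|1/g|\le Ce^{-m}$ on this circle. Lemma \ref{quiet}, for the vectors $(B_m/g,1)$ and $(1/g,1)$, shows that
\begin{equation}\label{left}
w_m=o(1),\qquad w=o(1),\qquad \Gamma e_1=e_1+o(1)\ \text{ in }\C_+\qquad(T\le X_1m).
\end{equation}

\emph{Step 1: an equation in $\zeta$.} The matrix $\Psi=\Gamma e^{-i\theta\Lambda}$ satisfies $\Psi_\zeta=-iL\Psi$, where
\[
L=i\Gamma_\zeta\Gamma^{-1}+(T+\omega'(\zeta)Z)S
\]
is rational and Hermitian on $\R$. Let $\Pi$ be the orthogonal projection onto $(1,e^{\kappa m})$. Then $\Psi=E\,(I+(b^m-1)\Pi)$, with $E$ holomorphic in $\C_+$ and $\det E=1$. So the only finite poles of $L$ are simple ones at $\mu$ and $\mu^*$, and the residue at $\mu$ is $imE\Pi E^{-1}$.

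On $\R$, each of the $m$ factors of $\Gamma$ is unitary and has derivative of norm $|b'|$. Hence
\begin{equation}\label{Lreal}
\|L(\lambda)\|\le|T+\omega'(\lambda)Z|+\frac{2m\eta}{|\lambda-\mu|^2},\qquad\lambda\in\R .
\end{equation}
We also use an elementary identity. Suppose the only finite poles of a rational function $F$ are at most simple ones at $\mu,\mu^*$, and $F=F_1(\zeta-\xi)+F_0+F_{-1}(\zeta-\xi)^{-1}+\cdots$ at infinity. Then
\begin{equation}\label{two}
F_{-1}+2\eta^2F_1=\eta\big(F(\xi+\eta)-F(\xi-\eta)\big).
\end{equation}

\emph{Step 2: $w$ is bounded.} Let $A(Z)=\sup_T|w|$ and $R=1+2A(3+\log4m)$. By Lemma \ref{strip}(ii), the coefficient of $(\zeta-\xi)^{-j}$ in $S$ has norm at most $9R^j$. For $F=L_{12}$ this gives $F_1=O(|Z|R^3)$ and $F_{-1}=iTw+O(|Z|R^3)$. By \eqref{Lreal} and \eqref{two},
\[
|w|\le2\eta+2/X_1+C|Z|R^3/m\qquad(T\ge X_1m).
\]
Put $A_*=2\eta+2/X_1+1$. For large $m$, this estimate and \eqref{left} give $A(0)<A_*$. They also exclude $A(Z)=A_*$, since then $R=O(\log m)$. As $A$ is continuous, $A<A_*$ for $|Z|\le Z_0$. In particular $R^3=o(m)$.

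\emph{Step 3: passage to the limit.} Take any sequence $(T_m,Z_m)\in\Omega$ with $X_1m\le T_m\le X_2m$. The matrices $(\zeta-\mu)(\zeta-\mu^*)L/m$ are polynomials of degree at most four, bounded on compact subsets of $\R$. Along a subsequence we therefore have $T_m/m\to Y\in[X_1,X_2]$, $w\to w_\infty$ and $L/m\to L_\infty$. By Step 2 and \eqref{Lreal},
\begin{equation}\label{Linf}
L_\infty(\infty)=Y\Lambda,\qquad (L_\infty)_{12}=\frac{iYw_\infty}{\zeta}+O(\zeta^{-2}),\qquad
\|L_\infty(\lambda)\|\le Y+\frac{2\eta}{|\lambda-\mu|^2}.
\end{equation}

We apply Lemma \ref{frob} with $\zeta=\mu+\eta s$, $\mathcal N_m=-i(\zeta-\mu)L/m$ and $\psi_m=\Psi e_1$. By \eqref{Linf} and the bound on the degree, $\|\mathcal N\|$ is bounded on $|s|\le1$ in terms of $\eta X_2$. On this disc $|\psi_m|\le Ce^{2\eta T_m}$. At $\zeta=\mu$ and $T=0$ we have $|\Psi e_1|\ge c$ by \eqref{left}. Since $Q$ is anti-Hermitian, $|\partial_T\log|\Psi e_1||\le\eta$ at $\zeta=\mu$, so $|\psi_m(0)|\ge ce^{-\eta T_m}$. The hypotheses thus hold for large $m$, with $K$ depending only on an upper bound for $\eta X_2$. Set $d_*=\eta s_1$.

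Let $B=\lim B_m$. Near the zeros of $B$, the normalized vectors $\Gamma e_1$ converge to a holomorphic eigenvector $p$ of $L_\infty$. By \eqref{wm} and Lemma \ref{dress}(iii),
\[
w_m(T_m,Z_m)\to\hat w=w_\infty+\Delta[B,p].
\]

\emph{Step 4: the limit is small.} Put $\hat\Gamma=\Gamma[B,p]$ and $\hat L=\hat\Gamma L_\infty\hat\Gamma^{-1}$. Near a zero of $B$, let $p'$ be a holomorphic eigenvector for the other eigenvalue of $L_\infty$. The matrix $(\hat\Gamma p/B,\hat\Gamma p')$ is holomorphic and invertible, and it diagonalizes $\hat L$. So $\hat L$ has no pole at the zeros of $B$, nor by symmetry at their conjugates.

Thus \eqref{two} applies to $\hat L_{12}=iY\hat w/\zeta+O(\zeta^{-2})$. On $\R$ the matrix $\hat\Gamma$ is unitary, so $\|\hat L(\xi\pm\eta)\|\le Y+1/\eta$. We conclude that $|\hat w|\le2\eta+2/Y\le2\eta+2/X_1$.
\end{proof}

\section{High-order soliton approximation for the Hirota and IVC-Hirota equations}

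\subsection{Transport and merging of poles}

The next proposition replaces poles of any multiplicity near $\mu$ by one pole at $\mu$. The permitted step $\rho_0$ does not depend on these multiplicities.

\begin{proposition}\label{move}
Let $\mathcal K\subset\C_+$ be compact, let $\mathcal E\subset\C_+\setminus\mathcal K$ be finite, and let $\varepsilon>0$. Put $B_{\mathcal E}=\prod_{\nu\in\mathcal E}b_\nu$. There is $\rho_0>0$ with the following property.

Let $\mu\in\mathcal K$ and $v=u[B_0B_{\mathcal E},c]$. Suppose all zeros of $B_0$ have the same imaginary part $\eta_0$, and $|b_\mu|$ has the same value $\rho\in(0,\rho_0]$ at all of them. Then there are $T_m\to-\infty$ and $v_m=u[b_\mu^mB_{\mathcal E},c_m]$ such that
\[
\sup_{T\ge T_m}|v_m-v|\to0,\qquad \limsup_{m\to\infty}\ \sup_{T\le T_m}|v_m|\le2\im\mu+\varepsilon .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: constants.} Write $b=b_\mu$ and $\eta=\im\mu$. Put $X_1=2/\varepsilon$ and $\kappa=6\eta X_1+1$. Choose $\sigma\in(0,\frac12]$ and then $X_2>X_1$ such that, for all $\mu\in\mathcal K$,
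\[
|b|\ge2\sigma\ \text{ on }\mathcal E,\qquad e^{\kappa-2\eta X_2/3}\le\sigma/2 .
\]
Define $X=(\kappa-\log\rho)/(2\eta_0)$. As $\rho\to0$ we have $X\to\infty$, uniformly in $\mu$. Take $\rho_0\le\sigma/2$ so small that the disc $|b|\le\rho_0$ lies in the disc $|\zeta-\mu|<d_*$ of Lemma \ref{train}, and that
\begin{equation}\label{gap}
X>X_2,\qquad (X-X_2)\im\nu>\log(1/\sigma)\quad(\nu\in\mathcal E).
\end{equation}
Set $T_m=-(X-X_2)m$.

\emph{Step 2: construction.} We split the zeros of $B_0$ into distinct roots of
\begin{equation}\label{nodes}
-e^{\kappa m+2i\zeta Xm}\,b^{-m}=c\,B_{\mathcal E}.
\end{equation}
Near a zero $\nu$ of multiplicity $k$, put $F=\kappa+2i\zeta X-\log b$. This function is not constant, and $\re F(\nu)=0$ by the choice of $X$. Equation \eqref{nodes} holds if
\[
F-m^{-1}\log(-cB_{\mathcal E})=2\pi il/m
\]
for an integer $l$. Take $l=\lfloor m\im F(\nu)/2\pi\rfloor+j$ with $j=1,\dots,k$. By Hurwitz's theorem, each of these $k$ equations has a root tending to $\nu$, and different $l$ give different roots. We obtain Blaschke products $B_m\to B_0$ of the same degree, with simple zeros that satisfy \eqref{nodes}.

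Let $g=e^{\kappa m+2i\zeta Xm+2i\theta}/B_{\mathcal E}$, and define $v_m=\Delta[b^mB_mB_{\mathcal E},p]$, where
\[
p=(1,g)\ \text{ near }\mu,\qquad p=e_1\ \text{ near the zeros of }B_m,\qquad p=(1,c\,b^me^{2i\theta})\ \text{ near }\mathcal E .
\]
If we dress first at the zeros of $B_m$, the matrix is $\diag(B_m,1)$ and the increment is zero. So $v_m$ has the form $u[b^mB_{\mathcal E},c_m]$, and the zeros of $B_m$ are not among its poles.

\emph{Step 3: the region $T\ge T_m$.} Here we dress first at $\mu$, with $\Gamma=\Gamma[b^m,(1,g)]$. On $|b|=\sigma$ we have $\im\zeta\ge\eta/3$, and therefore $|g|\le C2^{-m}\sigma^m$. Lemma \ref{quiet} gives $\Delta[b^m,(1,g)]=O(2^{-m})$. At the zeros of $B_m$, by \eqref{nodes},
\[
b^{-m}\Gamma p=b^{-m}\Gamma(e_1+ge_2)-gb^{-m}\Gamma e_2=b^{-m}\Gamma(e_1+ge_2)+ce^{2i\theta}\,\Gamma e_2 .
\]
At the points of $\mathcal E$,
\[
b^{-m}\Gamma p=b^{-m}\Gamma e_1+ce^{2i\theta}\,\Gamma e_2 .
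\]
By Lemma \ref{quiet}, both vectors have the form $G_m(\zeta)(1,ce^{2i\theta})$, where $G_m=I+O(2^{-m})$ is holomorphic on a fixed neighborhood of the zeros of $B_0B_{\mathcal E}$. The zeros of $B_mB_{\mathcal E}$ are simple, so only these values matter, and
\[
v_m=O(2^{-m})+\Delta\big[B_mB_{\mathcal E},\,G_m(1,ce^{2i\theta})\big].
\]
This tends to $v$ uniformly, by the remark at the end of Section 2.

\emph{Step 4: the region $T\le T_m$.} Here we dress last at $\mathcal E$. Put $\Gamma_0=\Gamma[b^mB_m,p]$. At $\nu\in\mathcal E$ the vector $p$ is proportional to $(\epsilon_\nu,1)$, and
\[
|\epsilon_\nu|\le C\sigma^{-m}e^{-2(X-X_2)m\im\nu},\qquad |\det\Gamma_0(\nu)|\ge C^{-1}\sigma^m .
\]
Both singular values of $\Gamma_0(\nu)$ are at least $|\det\Gamma_0(\nu)|$. So the sine of the angle between $\Gamma_0(\nu)p$ and $\Gamma_0(\nu)e_2$ is at most $|\epsilon_\nu|/|\det\Gamma_0(\nu)|$, which tends to zero by \eqref{gap}.

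The increment $\Delta[B_{\mathcal E},\cdot]$ is a uniformly continuous function of finitely many directions. Replacing $p$ by $e_2$ on $\mathcal E$ therefore changes $v_m$ by $o(1)$. After this replacement we dress first at $\mathcal E$. The matrix is $\diag(1,B_{\mathcal E})$, and it cancels the factor $1/B_{\mathcal E}$ in $g$. Hence
\[
v_m(T,Z)=w_m(T+Xm,Z)+o(1),
\]
with $w_m$ as in Lemma \ref{train}. Since $T+Xm\le X_2m$, that lemma completes the proof.
\end{proof}

\begin{theorem}\label{t2}
For every solution $u$ of the Hirota equation and every $\mu\in\C_+$,
\[
\inf_{v\in\mathcal H(\mu)}\|u-v\|_\Omega\le2\max\{H(u),\im\mu\}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{t1} we may assume that $u$ is an $N$-soliton with $N\ge1$. Put $H=\max\{H(u),\im\mu\}$ and $\mathcal S=\{0<\im\zeta\le H\}$. Given $\varepsilon>0$, choose $R$ with $|u|<\varepsilon$ for $T\le-R$. Call a soliton solution $v$ \emph{good} if
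\[
\sup_{T\ge-R}|v-u|<\varepsilon,\qquad \sup_{T\le-R}|v|<2H+2\varepsilon .
\]
Then $u$ is good, and every good $v$ has $\|u-v\|_\Omega\le2H+3\varepsilon$. If Proposition \ref{move} is applied to a good solution with the new pole in $\mathcal S$, then $v_m$ is good for large $m$.

Suppose a good solution has one distinguished pole in $\mathcal S$, of any order, and simple poles at a set $\mathcal E\subset\mathcal S$. Two operations are available.

\emph{Transport.} Join the distinguished pole to any given point of $\mathcal S\setminus\mathcal E$ by a path $\mathcal K\subset\mathcal S\setminus\mathcal E$. Since $\rho_0$ does not depend on the order of the pole, finitely many applications of Proposition \ref{move} carry it along the whole path.

\emph{Merging.} Let $\nu\in\mathcal E$. Let $\mathcal K$ be a short horizontal segment with left endpoint $\nu$ that avoids $\mathcal E\setminus\{\nu\}$, and take the number $\rho_0$ belonging to these two sets. For small $d>0$,
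\[
|b_{\nu+d}(\nu)|=|b_{\nu+d}(\nu+2d)|\le\rho_0 .
\]
Transport the distinguished pole to $\nu+2d$. Proposition \ref{move} then replaces the poles $\nu$ and $\nu+2d$ by one pole at $\nu+d$.

Start from any pole of $u$, merge the other $N-1$ poles into it one at a time, and transport the result to $\mu$. This produces a good element of $\mathcal H(\mu)$.
\end{proof}

\subsection{Classification of the limits and size of the order}

\begin{theorem}\label{t3}
A solution $u$ of the Hirota equation is a uniform limit on $\Omega$ of high-order solitons if and only if it has no eigenvalue or is itself a high-order soliton. For the necessity, uniform convergence at $Z=0$ is enough.
\end{theorem}

\begin{proof}
If $u$ has no eigenvalue, let $\im\mu\to0$ in Theorem \ref{t2}.

Conversely, let $v_j=u[b_{\mu_j}^{n_j},c_j]\to u$ uniformly at $Z=0$, and let $u$ have an eigenvalue $\nu$ of multiplicity $k$. We work at $Z=0$, on a small closed disc about $\nu$ on which $\im\zeta\ge h>0$. Choose $R$ such that $|u|,|v_j|\le h/2$ for $|T|\ge R$ and large $j$. Subtracting the Riccati equations \eqref{ric} gives
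\[
\partial_T|\varphi^j_--\varphi_-|\le-\tfrac32h\,|\varphi^j_--\varphi_-|+\tfrac54\sup_T|v_j-u|\qquad(T\le-R).
\]
So $\varphi_-^j(-R)\to\varphi_-(-R)$, and likewise $\varphi_+^j(R)\to\varphi_+(R)$.

Normalize the Jost solutions to equal $(1,\varphi_-^j)$ at $-R$ and $(\varphi_+^j,1)$ at $R$. Their values $\hat\psi_\pm^j$ at $T=0$ converge uniformly on the disc to the corresponding nonzero vectors for $u$. The determinant $\det(\hat\psi_-^j,\hat\psi_+^j)$ has the same zeros as $b_{\mu_j}^{n_j}$, and its limit has the same zeros as $a$. By Hurwitz's theorem, $\mu_j\to\nu$ and $n_j=k$ for large $j$.

At $T=Z=0$ the dressing matrix of $v_j$ is $\Gamma_j=(g_j^-\hat\psi_-^j,\,g_j^+\hat\psi_+^j)$, with holomorphic scalars $g_j^\pm$. These are uniformly bounded because $\|\Gamma_j\|\le1$. Their product is $b_{\mu_j}^k/\det(\hat\psi_-^j,\hat\psi_+^j)$, which stays away from zero near $\nu$. Along a subsequence, both columns of $\Gamma_j$ thus converge to vectors that do not vanish at $\nu$. The relation
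\[
\Gamma_je_1+c_j\Gamma_je_2=O\big((\zeta-\mu_j)^k\big)
\]
now shows that the Taylor polynomials of $c_j$ of degree $k-1$ at $\mu_j$ converge to a polynomial $c$ with $c(\nu)\neq0$. Only these polynomials affect $v_j$. By Lemma \ref{dress}(iii), $u=u[b_\nu^k,c]$ at $Z=0$, and hence for all $Z$.
\end{proof}

The class covered by Theorem \ref{t3} is large. For example, a potential with $\int|u|\,dT\le\pi/2$ has no eigenvalue \cite{KS}, whatever its shape. The orders needed are, however, very high.

\begin{theorem}\label{t4}
If the solution $u$ is not reflectionless, there is $c>0$ such that every high-order soliton $v$ of order $n$ satisfies
\[
\sup_T|u(T,0)-v(T,0)|\ge\frac{c}{\log2n}.
\]
\end{theorem}

\begin{proof}
Choose a compact interval $J$ on which $0<|a|<1$. For $\lambda\in J$ and $T=Z=0$, the unit vectors $\psi_\pm$ are independent and not orthogonal. So $S_u=(\psi_-,\psi_+)\Lambda(\psi_-,\psi_+)^{-1}$ is not Hermitian. After shrinking $J$ we have
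\begin{equation}\label{nonh}
\int_{J'}(S_u-S_u^\dagger)\,d\lambda\neq0\qquad\text{for every interval }J'\subset J\text{ of positive length}.
\end{equation}

Suppose there are high-order solitons $v_j$, of orders $n_j$, whose errors $\varepsilon_j>0$ satisfy $\varepsilon_j\log2n_j\to0$. Put $h_j=(\varepsilon_j/\log2n_j)^{1/2}$. Then $\varepsilon_j/h_j\to0$ and $h_j\log4n_j\to0$. For $\zeta=\lambda+ih_j$ and large $R$ and $j$, \eqref{ric} gives
\[
|\varphi_-^j(-R)|,\ |\varphi_+^j(R)|\le2\int_{|T|\ge R}|u|\,dT+\varepsilon_j/h_j .
\]
For fixed $R$, the transfer matrices of $v_j$ from $\pm R$ to $0$ converge to the unitary transfer matrices of $u$ at $\lambda$. Letting $j\to\infty$ and then $R\to\infty$, we find that $S_j(\lambda+ih_j)\to S_u(\lambda)$ uniformly on $J$.

Along a subsequence, some subinterval of $J$ stays a fixed distance away from the real parts of the poles. Let $J'$ be its middle half. By Lemma \ref{strip}(i), the $S_j$ are holomorphic and uniformly bounded on $J'\times[-h_j,h_j]$. Cauchy's theorem on this rectangle yields
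\[
\int_{J'}\big(S_j(\lambda+ih_j)-S_j(\lambda+ih_j)^\dagger\big)\,d\lambda=O(h_j),
\]
which contradicts \eqref{nonh}.
\end{proof}

\subsection{Waveforms of the IVC-Hirota equation}

Let $\delta>0$, and let the coefficients be smooth and real with $\alpha_1=\gamma^2\alpha_4$, where $\gamma(z)>0$ is smooth. Then $\alpha_6=\gamma'/\gamma$. Take $\alpha=\delta/2$ and $\beta=-\sqrt{2\delta}/12$. Substitution shows that
\begin{equation}\label{tr}
q(t,z)=\gamma(z)\,u\Big(\sqrt{\delta/2}\;t,\ \int_0^z\alpha_1\Big)
\end{equation}
solves \eqref{ivc} whenever $u$ solves \eqref{hirota}. This is a special case of the transformation used in \cite{ZC}. The $N$-solitons and high-order solitons of \eqref{ivc} are the images of those of \eqref{hirota}.

\begin{corollary}
Let $q$ be given by \eqref{tr}, and let $\mathcal J\ni0$ be an interval on which $\gamma$ and $\int_0^z\alpha_1$ are bounded. Then $q$ is a uniform limit on $\R\times\mathcal J$ of $N$-solitons of \eqref{ivc}. It is a uniform limit there of high-order solitons if and only if $u$ has no eigenvalue or is a high-order soliton. If $\gamma$ and $\alpha_1$ are periodic and $\alpha_1$ has mean zero, these statements hold on the entire $(t,z)$-plane.
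\end{corollary}

\begin{proof}
Choose $Z_0\ge\sup_{\mathcal J}|\int_0^z\alpha_1|$ and apply Theorems \ref{t1} and \ref{t3}. In the periodic case one may take $\mathcal J=\R$.
\end{proof}

The periodic case includes $\alpha_1=\alpha_4=10\sin z$, the coefficients for which the heart-shaped and O-shaped waves were found in \cite{ZC}. In that fiber, the periodic wave generated by any Schwartz pulse without eigenvalues is reproduced, everywhere and to any accuracy, by one high-order soliton.

\section{Conclusion and discussion}

We have determined the Schwartz solutions of the Hirota and IVC-Hirota equations that are uniform limits of the explicit soliton formulas. The $N$-soliton formula reaches all of them. The formula with one high-order zero reaches, apart from its own members, exactly the solutions without eigenvalues, and the order must grow at least exponentially in the reciprocal of the error. Since $\alpha$ and $\beta$ are arbitrary, the same statements hold for the focusing NLS and complex modified Korteweg--de Vries equations.

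Two questions remain open. The construction takes successive limits and gives no upper bound on the order, so we do not know whether the rate $1/\log n$ in Theorem \ref{t4} is attained. Also, for constant coefficients the approximation is proved on every bounded range of $Z$, and we do not know whether it can be made uniform for all $Z\in\R$.

\end{document}
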